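\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide,hyperref}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\mS}{\mathcal{S}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\Om}{\Omega}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Double-phase systems with Sobolev coefficients]{The sharp gap for energy estimates in parabolic double-phase systems with Sobolev coefficients}
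\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider parabolic double-phase systems with exponents $1<p<q<\infty$ and a coefficient in $L^r(0,T;W^{s,m})$, where $s>0$ is arbitrary and $m,r\ge p/(p-1)$. We show that the energy estimate and uniqueness in the natural energy space hold for every such coefficient if and only if
\[
q\le p+s-\frac pr-\min\{n,p\}\Big(\frac1m-\frac1r\Big)_+.
\]
The coefficient may be unbounded and discontinuous, and it needs no regularity in time. For coefficients with bounded spatial derivatives of all orders there is no restriction on $q$.
\end{abstract}

\keywords{Parabolic double-phase systems, energy estimates, Sobolev coefficients, non-uniqueness}
\maketitle

\section{Introduction}

We study weak solutions $u=u(z)=u(x,t)$ of systems modelled on
\[
u_t-\dv(|\na u|^{p-2}\na u+a(z)|\na u|^{q-2}\na u)=-\dv(|F|^{p-2}F+a(z)|F|^{q-2}F)
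\]
in a cylinder $\Om_T=\Om\times(0,T)$, where $1<p<q<\infty$ and $a\ge0$. The only integrability required of the gradient and the source is
\[
\iint_{\Om_T}\big(|\na u|^p+a|\na u|^q+|F|^p+a|F|^q\big)\,dz<\infty .
\]
Mollification need not preserve this condition, so it is not clear that a solution can be used as a test function. The validity of the energy estimate, and of uniqueness, depends on a balance between the gap $q-p$ and the regularity of $a$. Kim, Kinnunen and S\"arki\"o \cite{KKS} proved both by a Lipschitz truncation under the assumptions
\begin{equation}\label{old}
2\le p<q\le p+\frac{2\alpha}{n+2},\qquad a\in C^{\alpha,\alpha/2}(\Om_T),\quad 0<\alpha\le1 .
\end{equation}

Here we determine the balance for coefficients in $L^r(0,T;W^{s,m})$, with any order of smoothness $s>0$ and $m,r\ge p/(p-1)$. The condition is
\begin{equation}\label{gap}
q\le p+s-\ell,\qquad\text{where}\quad \ell=\frac pr+\min\{n,p\}\Big(\frac1m-\frac1r\Big)_+ .
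\end{equation}
Under \eqref{gap}, endpoint included, Theorem~\ref{thm_energy} gives the energy estimate, and Theorem~\ref{thm_unique} gives existence and uniqueness for the Dirichlet problem. Theorem~\ref{thm_sharp} shows that both the energy estimate and uniqueness can fail whenever \eqref{gap} is violated. Thus continuity of the coefficient is not needed at all, and the gap may be arbitrarily large if the coefficient is smooth enough in space.

The main step is to split each small ball into a good and a bad set according to the coefficient rather than the solution. On the good set $a$ has Taylor polynomials with small remainders, and we show that it satisfies a Muckenhoupt condition there. The bad set is small, and on it we use only the $p$-energy and a bound for the truncated test function. In the counterexamples, mass passes between two components of $\{a>0\}$ through the product of a Cantor set in space and a Cantor set in time. The two dimensions can be traded against each other, and the best choice produces the number $\ell$.

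Several results beyond \eqref{old} are known for H\"older continuous coefficients. H\"ast\"o and Ok \cite[Theorem 4.2]{HO} obtained the energy estimate by space-time mollification, under a condition which for $a\in C^{\alpha,\alpha/2}$ reads $q\le p+p\alpha/(n+2)$. Related approximation theorems are in \cite{KKO}, and bounded solutions are studied in \cite{CGK}. The closest parabolic result is due to Bul\'i\v cek, Gwiazda and Skrzeczkowski \cite{BGS}. Following \cite{CGZ}, they proved existence, uniqueness and the energy equality for scalar equations with bounded data, $a\in L^\infty(0,T;C^\alpha)$ and $q\le p+\alpha$. From them we take the idea of combining truncation with mollification in space only.

In the elliptic case Borowski \cite{Bor}, extending \cite{BCFM}, used Muckenhoupt weights to exclude the Lavrentiev phenomenon for $a\in C^{k,\alpha}$. Lemma~\ref{lem_Aq} is a counterpart of his idea for coefficients which need not be continuous. Sobolev coefficients also occur in the theory of gradient bounds, see \cite{DF,DM}. The use of a gradient and a flux with disjoint supports in counterexamples goes back to Zhikov \cite{Zh}, and fractal contact sets appear in \cite{FMM,BDS}.

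\section{Notation and main results}

\subsection{Notation}
Throughout, $n\ge2$, $N\ge1$, $1<p<q<\infty$, and $\Om\subset\RR^n$ is a bounded open set. A prime on an exponent denotes the conjugate exponent. For $z_0=(x_0,t_0)$ we write
\[
Q_{R,S}(z_0)=B_R(x_0)\times(t_0-S,t_0+S),\qquad D_\rho=(-\rho,\rho)^n,\qquad H(z,\tau)=\tau^p+a(z)\tau^q .
\]
The average of $f$ over a set $E$ is $(f)_E=\fint_Ef$.

Given $s>0$, let $k$ be the integer with $k<s\le k+1$. The space $W^{s,m}$ is the Sobolev space if $s$ is an integer and the Sobolev--Slobodeckij space otherwise, with $W^{s,\infty}=C^{k,s-k}$. The space $L^r(0,T;W^{s,m}(\RR^n))$ consists of the measurable functions $a$ for which $t\mapsto\|a(\cdot,t)\|_{W^{s,m}}$ belongs to $L^r(0,T)$. The norm of $L^r(0,T;L^m(\RR^n))$ is written $\|\cdot\|_{r,m}$.

\subsection{Main results}
We consider the system
\begin{equation}\label{eq}
u_t-\dv\mA(z,\na u)=-\dv\mF\quad\text{in }\Om_T,\qquad \mF=|F|^{p-2}F+a(z)|F|^{q-2}F .
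\end{equation}
Here $H(z,|F|)\in L^1(\Om_T)$, and $\mA:\Om_T\times\RR^{Nn}\to\RR^{Nn}$ is a Carath\'eodory function with
\begin{equation}\label{str}
\mA(z,\xi)\cdot\xi\ge\nu H(z,|\xi|),\qquad|\mA(z,\xi)|\le L(|\xi|^{p-1}+a(z)|\xi|^{q-1})
\end{equation}
for some $0<\nu\le L$. The assumption on the coefficient $a:\Om_T\to[0,\infty)$ is that
\begin{equation}\label{coef}
a\ \text{is the restriction of a function in}\ L^r(0,T;W^{s,m}(\RR^n)).
\end{equation}
The extension is also denoted by $a$, and it may change sign outside $\Om_T$.

\begin{definition}
A function $u\in C([0,T];L^2(\Om,\RR^N))\cap L^1(0,T;W^{1,1}(\Om,\RR^N))$ with $H(z,|\na u|)\in L^1(\Om_T)$ is a weak solution of \eqref{eq} if it satisfies \eqref{eq} in the sense of distributions.
\end{definition}

\begin{theorem}\label{thm_energy}
Let $s>0$ and $p'\le m,r\le\infty$, and assume \eqref{coef} and \eqref{gap}. There is a constant $c=c(p,q,\nu,L)$ such that every weak solution of \eqref{eq} satisfies
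\begin{equation}\label{cac}
\begin{split}
&\sup_{|t-t_0|<S_1}\int_{B_{R_1}(x_0)}|u-\bar u|^2\,dx+\iint_{Q_{R_1,S_1}(z_0)}H(z,|\na u|)\,dz\\
&\qquad\le c\iint_{Q_{R_2,S_2}(z_0)}\Big(H\Big(z,\frac{|u-\bar u|}{R_2-R_1}\Big)+\frac{|u-\bar u|^2}{S_2-S_1}+H(z,|F|)\Big)\,dz
\end{split}
\end{equation}
whenever $Q_{R_2,S_2}(z_0)\subset\Om_T$, $0<R_1<R_2$ and $0<S_1<S_2$. Here $\bar u=(u)_{Q_{R_2,S_2}(z_0)}$.
\end{theorem}

For cylinders of comparable size, division by their measure gives the averaged form in \cite{KKS}.

For the Dirichlet problem we assume that there is $c_\Om>0$ with
\begin{equation}\label{dens}
|B_\rho(x)\setminus\Om|\ge c_\Om\rho^n\quad\text{for all }x\in\pa\Om,\ 0<\rho\le1 .
\end{equation}
This holds for Lipschitz domains. The VMO condition in the existence theorem of \cite{KKS} is not needed.

\begin{theorem}\label{thm_unique}
In addition to the hypotheses of Theorem~\ref{thm_energy}, assume \eqref{dens} and that $\mA(z,\cdot)$ is monotone for a.e.\ $z$. For every $u_0\in L^2(\Om,\RR^N)$ there is exactly one weak solution $u\in L^p(0,T;W^{1,p}_0(\Om,\RR^N))$ of \eqref{eq} with $u(\cdot,0)=u_0$. Moreover, if $u,w$ are any weak solutions of \eqref{eq} with $u-w\in L^p(0,T;W^{1,p}_0(\Om,\RR^N))$, then $\|(u-w)(\cdot,t)\|_{L^2(\Om)}$ is non-increasing in $t$.
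\end{theorem}

The next result shows that \eqref{gap} is necessary in both theorems.

\begin{theorem}\label{thm_sharp}
Let $s>0$ and $1\le m,r\le\infty$, and assume that $q>p+s-\ell$. Let $\mA(z,\xi)=|\xi|^{p-2}\xi+a(z)|\xi|^{q-2}\xi$.
\begin{enumerate}
\item[(i)] Fix two cylinders as in Theorem~\ref{thm_energy}. There is a bounded continuous $a\ge0$ satisfying \eqref{coef} such that, for every constant $c$, the estimate \eqref{cac} fails for some $F$ and some bounded weak solution of \eqref{eq}.
\item[(ii)] Assume \eqref{dens}. There is a bounded continuous $a\ge0$ satisfying \eqref{coef} such that \eqref{eq} with $F=0$ has a weak solution $u\not\equiv0$ in $L^p(0,T;W^{1,p}_0(\Om,\RR^N))$ with $u(\cdot,0)=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
We list some special cases.
\begin{enumerate}
\item[(a)] For $a\in L^m(0,T;W^{s,m})$ the sharp range is $q\le p+s-p/m$. If $s=1$ and $2\le p<m\le n$, this range is non-empty although $a(\cdot,t)$ may be unbounded in every ball.
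\item[(b)] For $a\in L^\infty(0,T;W^{s,m})$ it is $q\le p+s-\min\{n,p\}/m$.
\item[(c)] For $a\in L^r(0,T;C^{k,\alpha})$ it is $q\le p+k+\alpha-p/r$. The case $k=0$, $r=\infty$ contains \eqref{old}. If $a$ has an extension with bounded spatial derivatives of all orders, then all $1<p<q<\infty$ are allowed.
\end{enumerate}
\end{remark}

\begin{remark}
If $\min\{m,r\}<p'$, we prove only the necessity of \eqref{gap}. In that case $\ell>\min\{n,p\}/p'$, so for $p\ge2$ and $s\le1$ no $q>p$ satisfies \eqref{gap}. For such $p$ and $s$ the characterization is therefore complete for all $1\le m,r\le\infty$. For $p>n+2$ the range in \cite{HO} exceeds $q\le p+\alpha$. Theorem~\ref{thm_sharp} shows that this gain is impossible without regularity of $a$ in time.
\end{remark}

\section{Estimates for the coefficient}

\subsection{Polynomial approximation}
Let $\mathcal P_k$ be the space of polynomials of degree at most $k$. We need three elementary facts.

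\begin{lemma}\label{lem_poly}
There is $c=c(n,k)$ such that the following hold for $P\in\mathcal P_k$.
\begin{enumerate}
\item[(i)] $\sup_{B_R(x)}|P|\le c(R/\rho)^k\fint_{B_\rho(x)}|P|\,dy$ for $0<\rho\le R$.
\item[(ii)] There is a unit vector $e$ such that $\sup_{B_1}|P|\le c\max_{|\tau|\le1}|P(x+\tau e)|$ for every $x\in B_1$.
\item[(iii)] If $P$ depends on one variable, $k\ge1$, $\max_{[-1,1]}|P|\ge1$ and $0<\delta<1$, then $\{\tau\in[-1,1]:|P(\tau)|\le\delta\}$ is covered by $k$ intervals of length $c\delta^{1/k}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) follows by scaling from the equivalence of norms on $\mathcal P_k$.

For (ii), the function
\[
P\mapsto\max_{|e|=1}\min_{|x|\le1}\max_{|\tau|\le1}|P(x+\tau e)|
\]
is continuous and homogeneous of degree one. It is positive for $P\ne0$: if the leading homogeneous part of $P$ does not vanish at $e$, then $P$ vanishes identically on no line parallel to $e$. Compactness of the unit sphere of $\mathcal P_k$ gives (ii).

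In (iii) we may assume that $P$ is not constant. Each component of $\{|P|\le\delta\}\subset\RR$ contains two zeros of $P^2-\delta^2$, counted with multiplicity, so there are at most $k$ components. If a component meets $[-1,1]$ in an interval $I$ of positive length, then (i) in one dimension gives $1\le c|I|^{-k}\delta$.
\end{proof}

Fix $\sigma$ with $k<\sigma<s$. For a real-valued $a\in L^1_{\rm loc}(\RR^n)$ and $\rho,\ep>0$ define
\[
E_\rho(y)=\min_{P\in\mathcal P_k}\fint_{B_\rho(y)}|a-P|\,dx,\qquad g_\ep(y)=\sum_{j=0}^\infty2^{j\sigma}E_{2^{2-j}\ep}(y).
\]
This is a variant of the maximal functions in \cite{DS}. If $a\in W^{s,m}(\RR^n)$, the Poincar\'e inequality gives
\[
E_\rho(y)\le c\rho^k\fint_{B_\rho(y)}|\na^ka-(\na^ka)_{B_\rho(y)}|\,dx .
\]
Since $\|\na^ka(\cdot+h)-\na^ka\|_{L^m}\le c|h|^{s-k}\|a\|_{W^{s,m}}$, Minkowski's inequality yields $\|E_\rho\|_{L^m}\le c\rho^s\|a\|_{W^{s,m}}$. As $\sigma<s$, we obtain
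\begin{equation}\label{g}
\|g_\ep\|_{L^m}\le c\,\ep^s\|a\|_{W^{s,m}} .
\end{equation}

\subsection{A Muckenhoupt condition on the good set}

\begin{lemma}\label{lem_Aq}
Assume that $k<q-1$. There are $\kappa\in(0,1)$ and $c$, depending only on $n,k,\sigma,q$, with the following property. Let $B$ be a ball of radius $\ep$ with $\bar a=\fint_B|a|\,dx>0$, and let $\mG=\{y\in B:g_\ep(y)\le\kappa\bar a\}$. Then
\[
\int_\mG|a|^{-\frac1{q-1}}\,dx\le c\,\bar a^{-\frac1{q-1}}|B| .
\]
\end{lemma}

\begin{proof}
By scaling we may assume that $B=B_1$ and $\bar a=1$. We remove from $\mG$ the points which are not Lebesgue points of $a$, and assume that $\mG\neq\emptyset$. Until $\kappa$ is fixed, the constants $c$ do not depend on it.

\emph{Step 1: Taylor polynomials.} Let $y\in\mG$ and $B^j=B_{2^{2-j}}(y)$. There are $P^j\in\mathcal P_k$ with $\fint_{B^j}|a-P^j|\,dx\le\kappa2^{-j\sigma}$. By Lemma~\ref{lem_poly}(i),
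\[
\sup_{B^j}|P^i-P^{i+1}|\le c\kappa\,2^{(i-j)k-i\sigma}\quad\text{for }i\ge j .
\]
Since $\sigma>k$, the polynomials $P^j$ converge to some $P_y\in\mathcal P_k$, and
\begin{equation}\label{taylor}
\fint_{B_\rho(y)}|a-P_y|\,dx\le c\kappa\rho^\sigma\quad\text{for }0<\rho\le4 .
\end{equation}
In particular $P_y(y)=a(y)$, and $\sup_{B_1}|P_y|\ge1-c\kappa\ge\frac12$ if $\kappa$ is small. When $k=0$ this says that $|a|\ge\frac12$ on $\mG$, and we are done. From now on $k\ge1$.

If $y,\tilde y\in\mG$ and $|y-\tilde y|\le\rho\le2$, then \eqref{taylor} gives $\fint_{B_\rho(\tilde y)}|P_y-P_{\tilde y}|\,dx\le c\kappa\rho^\sigma$. Taking $\rho=|y-\tilde y|$ and $\rho=2$, and using Lemma~\ref{lem_poly}(i), we get
\begin{equation}\label{whit}
|P_y(\tilde y)-a(\tilde y)|\le c\kappa|y-\tilde y|^\sigma\qquad\text{and}\qquad\sup_{B_2}|P_y-P_{\tilde y}|\le c\kappa .
\end{equation}
Choose $e$ as in Lemma~\ref{lem_poly}(ii) for one of the polynomials $P_y$. For small $\kappa$, the second inequality in \eqref{whit} gives
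\begin{equation}\label{nondeg}
\max_{|\tau|\le1}|P_y(x+\tau e)|\ge c_1(n,k)>0\quad\text{for all }y\in\mG,\ x\in B_1 .
\end{equation}

\emph{Step 2: Sublevel sets on a line.} Since $k<q-1$, there is $\vartheta\in(0,1)$ with $k\vartheta^{1-k/(q-1)}\le\frac12$. Fix $x\in B_1$ orthogonal to $e$, and let
\[
Z_j=\{\tau:\ x+\tau e\in\mG,\ |a(x+\tau e)|\le\kappa\vartheta^{jk}\}\subset[-1,1] .
\]
We claim that, if $\kappa$ is small, $Z_j$ is covered by $k^j$ intervals of length $2\vartheta^j$. This is clear for $j=0$. Suppose that it holds for $j$. Let $I$ be one of the intervals, let $\tau_0\in Z_j\cap I$, and put $y=x+\tau_0e$. By \eqref{whit} and $\sigma>k$,
\[
|P_y(x+\tau e)|\le\kappa\vartheta^{jk}+c\kappa\vartheta^{j\sigma}\le c\kappa\vartheta^{jk}\quad\text{for }\tau\in Z_j\cap I .
\]
By \eqref{nondeg} and Lemma~\ref{lem_poly}(iii), the set $Z_j\cap I$ is covered by $k$ intervals of length $c\kappa^{1/k}\vartheta^j$. We fix $\kappa$ so small that also $c\kappa^{1/k}\le2\vartheta$. As $Z_{j+1}\subset Z_j$, the claim follows.

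Thus $|Z_j|\le2(k\vartheta)^j\to0$, and
\[
\int_{\{\tau:\,x+\tau e\in\mG\}}|a(x+\tau e)|^{-\frac1{q-1}}\,d\tau\le2\kappa^{-\frac1{q-1}}\Big(1+\sum_{j=0}^\infty(k\vartheta)^j\vartheta^{-\frac{(j+1)k}{q-1}}\Big).
\]
The series converges by the choice of $\vartheta$. Integration in $x$ finishes the proof.
\end{proof}

\subsection{Truncated averages}
For $f\ge0$ on $\RR^n\times(0,T)$ we set
\[
M_\ep f(x,t)=\min\Big\{\frac1\ep,\ \fint_{B_\ep(x)}f(y,t)\,dy\Big\}.
\]
The proofs of Theorems~\ref{thm_energy} and~\ref{thm_unique} use \eqref{gap} only through the following result.

\begin{proposition}\label{prop_avg}
Let $p'\le m,r\le\infty$, and assume \eqref{coef} and \eqref{gap}. If $f\ge0$ vanishes outside $\Om_T$ and $H(z,f)\in L^1(\Om_T)$, then
\[
\sup_{0<\ep\le1}\iint_{\Om_T}H(z,M_\ep f)\,dz<\infty .
\]
\end{proposition}

\begin{proof}
The spaces $W^{s,m}(\RR^n)$ increase as $s$ decreases, so we may assume that $s=q-p+\ell$. Since $\ell\le p/\min\{m,r\}\le p-1$, we then have $k<s\le q-1$, and Lemma~\ref{lem_Aq} applies to $a(\cdot,t)$ for a.e.\ $t$.

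By Jensen's inequality $\|M_\ep f\|_{L^p}\le\|f\|_{L^p}$. For the other term let $\bar a_\ep(x,t)=\fint_{B_\ep(x)}|a(y,t)|\,dy$. We have $M_\ep f(y,t)\le2^nM_{2\ep}f(x,t)$ when $|x-y|<\ep$. Hence, by Fubini's theorem,
\[
\iint|a|(M_\ep f)^q\,dz\le c\iint\bar a_{2\ep}(M_{2\ep}f)^q\,dz ,
\]
where the integrals are over $\RR^n\times(0,T)$. It suffices to bound $\iint\bar a_\ep(M_\ep f)^q\,dz$ for $0<\ep\le2$.

Fix $(x,t)$ with $\bar a=\bar a_\ep(x,t)>0$. Let $B=B_\ep(x)$, let $\mG$ be the set in Lemma~\ref{lem_Aq}, and put
\[
\phi(x,t)=\ep^p\fint_Bf^p\,dy,\qquad\gamma(x,t)=\Big(\fint_Bg_\ep^{p'}\,dy\Big)^{1/p'},\qquad\theta=\frac{|B\setminus\mG|}{|B|}.
\]
On the good set, H\"older's inequality and Lemma~\ref{lem_Aq} give
\[
\bar a\Big(\frac1{|B|}\int_\mG f\,dy\Big)^q\le c\fint_B|a|f^q\,dy .
\]
On the bad set, the inequalities of H\"older and Chebyshev give
\[
X:=\frac\ep{|B|}\int_{B\setminus\mG}f\,dy\le\phi^{1/p}\theta^{1/p'},\qquad\theta^{1/p'}\le\frac{\gamma}{\kappa\bar a}.
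\]
If $1/p\le\beta\le1$, then $\min\{1,X\}^q\le X^{p\beta}\le\phi^\beta\theta^{1/p'}$. Adding the two contributions, we obtain
\[
\bar a_\ep(M_\ep f)^q\le c\fint_B|a|f^q\,dy+c\,\ep^{-q}\gamma\,\phi^\beta .
\]
The integral of the first term is $c\iint af^q\,dz$. Since $m\ge p'$, Jensen's inequality and \eqref{g} give $\|\gamma\|_{r,m}\le c\ep^s$. By H\"older's inequality and $s=q-p+\ell$, it remains to find $\beta\in[1/p,1]$ such that
\begin{equation}\label{phi}
\|\phi^\beta\|_{r',m'}\le c\,\ep^{p-\ell}
\end{equation}
with $c$ independent of $\ep$. Note that $\phi$ is supported in a fixed bounded set and that $\iint\phi\,dz\le c\ep^p$.

\emph{Case 1: $m\ge r$ or $p\le n$.} Here $\ell=p/\mu$ with $\mu=\min\{m,r\}$. We take $\beta=1/\mu'$. Since $m',r'\le\mu'\le p$,
\[
\|\phi^\beta\|_{r',m'}\le c\|\phi^\beta\|_{\mu',\mu'}\le c\,\ep^{p/\mu'}=c\,\ep^{p-\ell}.
\]

\emph{Case 2: $m<r$ and $p>n$.} We take $\beta=1/r'$ and let $\Phi(t)=\int\phi(x,t)\,dx=\ep^p\int f(x,t)^p\,dx$. Then $\phi(x,t)\le c\ep^{-n}\Phi(t)$. Since $m'>r'$, this gives
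\[
\|\phi(\cdot,t)^\beta\|_{L^{m'}}\le c\,\ep^{-n(\frac1m-\frac1r)}\Phi(t)^{1/r'} .
\]
The norm of the right-hand side in $L^{r'}(0,T)$ is at most $c\ep^{p-\ell}$. This proves \eqref{phi}.
\end{proof}

\section{A chain rule}

We call a vector field $G$ \emph{admissible} if $G=G_1+a^{1/q}G_2$ with $|G_1|\in L^{p'}(\Om_T)$ and $|G_2|\in L^{q'}(\Om_T)$. This is the case if $|G|\le c(f^{p-1}+af^{q-1})$ with $H(z,f)\in L^1(\Om_T)$. Admissible fields are integrable, because $a\in L^1(\Om_T)$.

If $\xi_i\rightharpoonup\xi$ in $L^p(\Om_T)$ and $H(z,|\xi_i|)$ is bounded in $L^1(\Om_T)$, then
\begin{equation}\label{weak}
\iint_{\Om_T}G\cdot\xi_i\,dz\to\iint_{\Om_T}G\cdot\xi\,dz\quad\text{for every admissible }G .
\end{equation}
Indeed, $a^{1/q}\xi_i$ is bounded in $L^q$. Testing with bounded functions supported where $a$ is bounded shows that it converges weakly to $a^{1/q}\xi$.

\begin{proposition}\label{prop_chain}
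Let $p'\le m,r\le\infty$, and assume \eqref{coef} and \eqref{gap}. Let $u\in L^1(0,T;W^{1,1}(\Om))$ be real-valued and weakly continuous from $[0,T]$ to $L^2(\Om)$. Assume that $H(z,|\na u|)\in L^1(\Om_T)$ and that $u_t=\dv G$ with $G$ admissible. Let $\Phi\in C^2(\RR)$ have a bounded second derivative and satisfy $\Phi(0)=\Phi'(0)=0$. Then
\begin{equation}\label{chain}
\int_\Om\Phi(u)\varphi\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Om\big(\Phi(u)\varphi_t-\varphi\,\Phi''(u)\,G\cdot\na u-\Phi'(u)\,G\cdot\na\varphi\big)\,dx\,dt
\end{equation}
for all $0\le t_1<t_2\le T$ in each of the following cases:
\begin{enumerate}
\item[(i)] $\varphi\in C^1_0(\Om\times[0,T])$, and either $\Phi'$ is bounded or $|u||G||\na\varphi|\in L^1(\Om_T)$;
\item[(ii)] $\varphi\equiv1$, $u\in L^p(0,T;W_0^{1,p}(\Om))$, and \eqref{dens} holds.
\end{enumerate}
\end{proposition}

\begin{proof}
Assume first that $\Phi'$ is bounded. Extend $u$, $G$ and $f=|\na u|$ by zero, and let a subscript $\ep$ denote convolution in $x$ with an even standard mollifier supported in $B_\ep$. In case (i) let $\varphi^\ep=\varphi$ and take $\ep$ small. In case (ii) choose $\varphi^\ep\in C_0^\infty(\Om)$ with $0\le\varphi^\ep\le1$ and $|\na\varphi^\ep|\le c/\ep$, equal to $0$ where $\dist(x,\pa\Om)<2\ep$ and to $1$ where $\dist(x,\pa\Om)>3\ep$.

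For $x\in\Om$ with $\dist(x,\pa\Om)>\ep$, the function $u_\ep(x,\cdot)$ is absolutely continuous on $[0,T]$ and $\pa_tu_\ep=\dv G_\ep$. Multiplying by $\Phi'(u_\ep)\varphi^\ep$ and integrating, we obtain
\begin{equation}\label{chain_ep}
\int_\Om\Phi(u_\ep)\varphi^\ep\,dx\,\Big|_{t_1}^{t_2}=\int_{t_1}^{t_2}\!\!\int_\Om\big(\Phi(u_\ep)\varphi_t-G\cdot\na v^\ep\big)\,dx\,dt,\qquad v^\ep=\big(\Phi'(u_\ep)\varphi^\ep\big)_\ep .
\end{equation}

We estimate $\na v^\ep$ in two ways. Since $v^\ep$ is the mollification of a bounded function, $|\na v^\ep|\le c/\ep$. On the other hand,
\[
|\na(\Phi'(u_\ep)\varphi^\ep)(x,t)|\le c\fint_{B_{4\ep}(x)}f(y,t)\,dy+c .
\]
This is clear in case (i). In case (ii), if $\na\varphi^\ep(x)\ne0$, then by \eqref{dens} the function $u(\cdot,t)\in W^{1,p}(\RR^n)$ vanishes on a fixed proportion of $B_{4\ep}(x)$. The Poincar\'e inequality then gives $|\Phi'(u_\ep)|\le c|u_\ep|\le c\ep\fint_{B_{4\ep}(x)}f\,dy$, as required. Together the two estimates show that
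\[
|\na v^\ep|\le c(M_{5\ep}f+1).
\]

By Proposition~\ref{prop_avg}, $H(z,|\na v^\ep|)$ is bounded in $L^1(\Om_T)$. Since $v^\ep\to\Phi'(u)\varphi$ in $L^1(\Om_T)$, the gradients converge weakly in $L^p(\Om_T)$, and \eqref{weak} applies to the last term in \eqref{chain_ep}. The other terms converge because $u_\ep(\cdot,t)\to u(\cdot,t)$ boundedly in $L^2(\Om)$ for every $t$. This proves \eqref{chain} for bounded $\Phi'$.

In general, define $\Phi_i$ by $\Phi_i''(y)=\Phi''(y)\min\{1,(i-|y|)_+\}$ and $\Phi_i(0)=\Phi_i'(0)=0$. Then $\Phi_i'$ is bounded, and $|\Phi_i'(y)|\le c|y|$ and $|\Phi_i(y)|\le cy^2$ uniformly in $i$. We apply \eqref{chain} to $\Phi_i$ and use dominated convergence.
\end{proof}

\section{Energy estimate}

\subsection{Proof of Theorem~\ref{thm_energy}}
We may assume that the right-hand side of \eqref{cac} is finite. The rows of $G=\mA(z,\na u)-\mF$ are admissible, and $|G||u-\bar u|\in L^1(Q_{R_2,S_2}(z_0))$ by Young's inequality.

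Let $\eta\in C_0^\infty(B_{R_2}(x_0))$ and $\zeta\in C_0^\infty(t_0-S_2,t_0+S_2)$ take values in $[0,1]$ and satisfy $\eta\zeta=1$ on $Q_{R_1,S_1}(z_0)$, $|\na\eta|\le2/(R_2-R_1)$ and $|\zeta'|\le2/(S_2-S_1)$. We apply Proposition~\ref{prop_chain}(i) to each component of $u-\bar u$, with $\Phi(y)=y^2/2$ and $\varphi=\eta^q\zeta$. Summing over the components gives
\begin{align*}
&\frac12\int_{\Om\times\{t\}}|u-\bar u|^2\eta^q\zeta\,dx+\iint_{\Om_t}G\cdot\na u\,\eta^q\zeta\,dz\\
&\qquad\le\iint_{\Om_t}\Big(\frac12|u-\bar u|^2\eta^q|\zeta'|+2q|G|\frac{|u-\bar u|}{R_2-R_1}\eta^{q-1}\zeta\Big)\,dz
\end{align*}
for every $t$. By \eqref{str} and Young's inequality,
\[
G\cdot\na u\ge\frac\nu2H(z,|\na u|)-cH(z,|F|).
\]
Since $(q-1)p'\ge(q-1)q'=q$, Young's inequality also gives
\[
2q|G|\frac{|u-\bar u|}{R_2-R_1}\eta^{q-1}\le\frac\nu4H(z,|\na u|)\eta^q+cH(z,|F|)+cH\Big(z,\frac{|u-\bar u|}{R_2-R_1}\Big).
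\]
We absorb the gradient term and take the supremum over $|t-t_0|<S_1$ to obtain \eqref{cac}.\qed

\section{Existence and uniqueness}

\subsection{Uniqueness in Theorem~\ref{thm_unique}}
Proposition~\ref{prop_chain}(ii), applied to the components of $u-w$, gives
\begin{equation}\label{contr}
\frac12\int_\Om|u-w|^2\,dx\,\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Om(\mA(z,\na u)-\mA(z,\na w))\cdot(\na u-\na w)\,dx\,dt=0 .
\end{equation}
The second term is non-negative. This proves the last assertion of the theorem, and with it uniqueness.

\subsection{Existence in Theorem~\ref{thm_unique}}
We use the Galerkin method and Minty's argument. Choose $e_1,e_2,\ldots\in C_0^\infty(\Om,\RR^N)$, orthonormal in $L^2$, whose span is dense in $C_0^\infty(\Om,\RR^N)$ in the $C^1$ norm. Since $a$ and $\mF$ are integrable, Carath\'eodory's theorem gives a local solution $u_i(t)\in\operatorname{span}\{e_1,\dots,e_i\}$ of
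\[
\int_\Om\pa_tu_i\cdot e_j\,dx+\int_\Om(\mA(z,\na u_i)-\mF)\cdot\na e_j\,dx=0,\qquad j\le i,
\]
with $u_i(0)$ the orthogonal projection of $u_0$. It satisfies
\begin{equation}\label{gal}
\frac12\|u_i(t)\|_{L^2}^2+\iint_{\Om_t}(\mA(z,\na u_i)-\mF)\cdot\na u_i\,dz=\frac12\|u_i(0)\|_{L^2}^2 .
\end{equation}
Hence $u_i$ exists on $[0,T]$, and both $\sup_t\|u_i(t)\|_{L^2}$ and $\iint H(z,|\na u_i|)\,dz$ are bounded.

We may write $\mA(z,\na u_i)=G_{1,i}+a^{1/q}G_{2,i}$, with $G_{1,i}$ bounded in $L^{p'}$ and $G_{2,i}$ bounded in $L^{q'}$. In particular, for each $j$ the functions $t\mapsto\int u_i\cdot e_j\,dx$ are equicontinuous. Along a subsequence, $u_i(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, $u_i\rightharpoonup u$ in $L^p(0,T;W_0^{1,p})$, and $G_{1,i},G_{2,i}$ converge weakly to some $G_1,G_2$. The limit $u$ is weakly continuous, $u(0)=u_0$, $H(z,|\na u|)\in L^1(\Om_T)$, and
\[
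u_t=\dv(\bar\mA-\mF),\qquad\bar\mA=G_1+a^{1/q}G_2 .
\]

By Proposition~\ref{prop_chain}(ii), the identity \eqref{gal} holds for $u$ with $\bar\mA$ in place of $\mA(z,\na u_i)$. Thus $\|u(t)\|_{L^2}$ is continuous, so that $u\in C([0,T];L^2)$. Comparing the two identities at $t=T$ and using \eqref{weak}, we get
\[
\limsup_{i\to\infty}\iint_{\Om_T}\mA(z,\na u_i)\cdot\na u_i\,dz\le\iint_{\Om_T}\bar\mA\cdot\na u\,dz .
\]
Monotonicity now gives $\iint(\bar\mA-\mA(z,\xi))\cdot(\na u-\xi)\,dz\ge0$ for every field $\xi$ with $H(z,|\xi|)\in L^1(\Om_T)$. We take $\xi=\na u-\delta\zeta$ with $\zeta$ bounded, divide by $\delta$ and let $\delta\downarrow0$. This shows that $\bar\mA=\mA(z,\na u)$.\qed

\section{Counterexamples}

In this section we prove Theorem~\ref{thm_sharp}. It is enough to take $N=1$, since further components can be set equal to zero. The number $\ell$ is the maximum of $\frac dm+\frac{p-d}r$ over $0\le d\le\min\{n,p\}$. We may therefore fix $0<d<\min\{n,p\}$ with
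\begin{equation}\label{d}
q-p-s+\frac dm+\frac{p-d}r>0 .
\end{equation}
The model equation is invariant under translations and under the scaling
\begin{equation}\label{scale}
u\mapsto u(\tfrac x\la,\tfrac t{\la^p}),\qquad a\mapsto\la^{q-p}a(\tfrac x\la,\tfrac t{\la^p}),\qquad F\mapsto\la^{-1}F(\tfrac x\la,\tfrac t{\la^p}).
\end{equation}

\subsection{Construction in space}
We build two disjoint trees which touch on a Cantor set of codimension $d$.

Take an integer $l$ so large that $\varrho=l^{-n/(n-d)}<1/(2l)$. Divide $D_{1/2}$ into $l^n$ congruent cubes with centres $x_i$, and let $\pi_i(x)=x_i+\varrho x$. The cubes $\pi_i(\overline D_1)\subset D_{1/2}$ are disjoint, and $l^n\varrho^n=\varrho^d$. For a set $E\subset\overline D_1$ and a function $f$ supported in $D_1$ let
\[
\mS E=\bigcup_i\pi_i(E),\qquad\mS f=\sum_if\circ\pi_i^{-1}.
\]
With $\rho_j=\varrho^j$, the set $\mS^j\overline D_1$ consists of cubes of side $2\rho_j$ and has measure $2^n\rho_j^d$.

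There is a diffeomorphism $\Psi$ of $\RR^n$, equal to the identity outside $D_{1/2}$, such that $\Psi(\pi_i(x))=y_i+\la_0x$ for $x\in\overline D_1$, where $0<\la_0<1$ and the points $y_i$ lie on $\{x_n=0\}$. To obtain it, shrink each cube about its centre, and then translate the cubes one at a time along paths avoiding the others. Such paths exist since $n\ge2$, and each step is realized by the flow of a vector field supported in $D_{1/2}$.

Let $h$ be the last component of $\Psi$. Then $h(x)=x_n$ outside $D_{1/2}$, and $h(\pi_i(x))=\la_0x_n$ for $x\in\overline D_1$. The open sets
\[
U^\pm=\{x\in D_1:\pm h(x)>0\}\setminus\mS\overline D_{1/2}
\]
are connected, because $\Psi(U^\pm)$ is a half of $D_1$ from which finitely many small cubes centred on $\{x_n=0\}$ have been removed.

Let $\psi^\pm$ be the translates by $\frac34e_1\pm\frac12e_n$ of one non-negative function in $C_0^\infty(B_{1/8})$ with integral one, and let $\psi=\psi^+-\psi^-$. Both $\psi^\pm$ and $\varrho^{-d}\mS\psi^\pm$ belong to $C_0^\infty(U^\pm)$ and have integral one. On a connected open set, a test function with integral zero is the divergence of a smooth compactly supported field. Hence there is $\Gamma\in C_0^\infty(U^+\cup U^-,\RR^n)$ with
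\[
\dv\Gamma=\psi-\varrho^{-d}\mS\psi .
\]
Choose $\eta\in C_0^\infty(U^+\cup U^-)$ with $0\le\eta\le1$ and $\eta=1$ on the supports of $\Gamma$, $\psi$ and $\mS\psi$. Put $K=\supp\eta$, $K^\pm=K\cap U^\pm$ and $h_0=\min_K|h|>0$.

Next we define a potential which is constant on each tree. Let $\zeta\in C_0^\infty(D_1)$ equal $1$ on $K\cup\overline D_{7/8}$. Let $\beta$ be smooth and non-decreasing, with $\beta(\tau)=\pm1$ for $\pm\tau\ge h_0$. Set
\[
\omega=(\zeta-\mS\zeta)\beta(h)+\omega_* ,
\]
where $\omega_*$ is a test function in the ball with centre $-\frac34e_1$ and radius $\min\{h_0,\frac18\}$, chosen so that $\int\omega\,dx=0$. Then $\omega=\dv\Theta$ for some $\Theta\in C_0^\infty(D_1,\RR^n)$. We have
\begin{equation}\label{om}
\omega=0\ \text{ on }\mS(K\cup\overline D_{7/8}),\qquad\omega+\mS\omega=\pm1\ \text{ on }K^\pm .
\end{equation}
The first statement holds because $\zeta=\mS\zeta=1$ there. For the second, let $x\in K^\pm$, so that $\omega(x)=\pm(1-\mS\zeta(x))$. If $x\notin\mS D_1$, then $\mS\omega(x)=\mS\zeta(x)=0$. If $x=\pi_i(y)$ with $y\in D_1$, then $y\notin\overline D_{1/2}$ and $\pm h(y)=\pm y_n\ge h_0$. Thus $\mS\omega(x)=\omega(y)=\pm\zeta(y)=\pm\mS\zeta(x)$.

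For $j\ge0$ define $K_j=\mS^jK$, $K_j^\pm=\mS^jK^\pm$ and
\[
\eta_j=\mS^j\eta,\quad\omega_j=\mS^j\omega,\quad\Theta_j=\rho_j\mS^j\Theta,\quad\psi_j=\rho_j^{-d}\mS^j\psi,\quad\Gamma_j=\rho_j^{1-d}\mS^j\Gamma .
\]
The set $K$ does not meet $\mS\overline D_{1/2}\supset\mS^2\overline D_1$. Together with \eqref{om}, this gives the following properties.
\begin{enumerate}
\item[(S1)] $\dv\Gamma_j=\psi_j-\psi_{j+1}$ and $\dv\Theta_j=\omega_j$.
\item[(S2)] $\supp\eta_j=K_j$, and $\eta_j=1$ on the supports of $\Gamma_j$, $\psi_j$ and $\psi_{j+1}$.
\item[(S3)] If $|i-j|\ge2$, then $K_i\cap K_j=\emptyset$ and $\supp\omega_i\cap\supp\omega_j=\emptyset$. The support of $\psi_j$ meets $K_i$ only for $i\in\{j-1,j\}$.
\item[(S4)] On $K_j^\pm$ we have $\omega_j+\omega_{j+1}=\pm1$, and $\omega_i=0$ for $i\notin\{j,j+1\}$.
\end{enumerate}

\subsection{Construction in time}
For a small $\ep\in(0,d)$, fixed in Lemma~\ref{lem_est}, put
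\[
\gamma=\frac{d-\ep}p\in(0,1),\qquad\delta_j=\rho_j^\ep,\qquad\tau_j=\rho_j^{(d+\ep)/\gamma}\le\rho_j^p,\qquad A_j=\frac{\rho_j^q\,\delta_j^{2-q}}{\tau_j}.
\]
Let $t_*=4\varrho^{-p}$ and $I=(0,2t_*+1)$. Let $\mC\subset[t_*,t_*+1]$ be the standard Cantor set of dimension $\gamma$, and let $b$ be its Cantor function, which increases from $0$ to $1$. Then $b$ is H\"older continuous with exponent $\gamma$. The closed $\tau$-neighbourhood $\mC(\tau)$ of $\mC$ satisfies $|\mC(\tau)|\le c\tau^{1-\gamma}$ for $\tau\le t_*$.

Let $b_j$ be the mollification of $b$ at scale $\tau_j$, and let $b_{-1}=0$. Then $b_j'$ and $b_j-b$ vanish outside $\mC(\tau_j)$, and
\[
0\le b_j'\le c\tau_j^{\gamma-1},\qquad\int b_j'\,dt=1,\qquad|b_j-b|\le c\tau_j^\gamma=c\rho_j^d\delta_j .
\]
We also choose smooth cutoff functions $\chi_j,\theta_j$ with values in $[0,1]$. The function $\chi_j$ equals $1$ on $\mC(\tau_j)$ and vanishes outside $\mC(2\tau_j)$. The function $\theta_j$ equals $1$ on $\mC(2\rho_{j-1}^p)$, vanishes outside $\mC(3\rho_{j-1}^p)$, and satisfies $|\theta_j'|\le c\rho_j^{-p}$. Define
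\[
a_j=A_j\chi_j\eta_j,\qquad v_j=\theta_j\omega_j,\qquad w_j=(b_j-b_{j-1})\psi_j .
\]

\begin{lemma}\label{lem_est}
If $\ep$ is small, then $\sum A_j<\infty$, and $\sum a_j$ converges in $L^r(\RR;W^{s,m}(\RR^n))$. For $j\ge1$ we have $|w_j|\le c\delta_j$ and
\begin{gather}
\iint\big(|\na v_j|^p+|\theta_j'\Theta_j|^{p'}\big)\,dz\le c\delta_j,\label{est_v}\\
\iint|\na w_j|^p\,dz\le c\delta_j^{p-1},\qquad\iint\big(A_j|\na w_j|^q+A_j^{1-q'}|b_j'\Gamma_j|^{q'}\big)\,dz\le c\delta_j .\label{est_w}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|\eta_j\|_{W^{s,m}}\le c\rho_j^{d/m-s}$, directly for integer orders and by interpolation otherwise. The norm of $a_j$ is therefore at most $cA_j\rho_j^{d/m-s}\tau_j^{(1-\gamma)/r}$. This is a constant times a power of $\rho_j$, and the exponent tends to the left-hand side of \eqref{d} as $\ep\to0$. Likewise $A_j$ is a power of $\rho_j$ whose exponent tends to $q-p$. We fix $\ep$ so that both exponents are positive.

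The integrand in \eqref{est_v} is at most $c\rho_j^{-p}$. It vanishes outside a set of measure $c\rho_j^{d+p(1-\gamma)}=c\rho_j^p\delta_j$. This proves \eqref{est_v}.

Finally,
\[
|w_j|\le c\delta_j,\qquad|\na w_j|\le c\,\delta_j/\rho_j,\qquad|b_j'\Gamma_j|\le c\,\delta_j\rho_j/\tau_j,
\]
and these functions vanish outside a set of measure $c\rho_j^d\tau_j^{1-\gamma}=c\tau_j/\delta_j$. Up to a constant, the three terms in \eqref{est_w} are thus bounded by
\[
\frac{\delta_j^{p-1}\tau_j}{\rho_j^p}\le\delta_j^{p-1},\qquad\frac{A_j\delta_j^{q-1}\tau_j}{\rho_j^q}=\delta_j,\qquad\rho_j\Big(\frac{\delta_j\rho_j}{\tau_jA_j}\Big)^{\frac1{q-1}}=\delta_j .\qedhere
\]
\end{proof}

Let $v=\sum_{j\ge0}v_j$ and $V=\sum_{j\ge0}\theta_j'\Theta_j$. The first series converges in $C(\RR;L^2)$ and in $L^p(\RR;W^{1,p})$, and the second converges in $L^{p'}$. By (S1), (S3) and (S4), the function $v$ is bounded, $v_t=\dv V$, and
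\begin{equation}\label{const}
v=v_j+v_{j+1}=\pm1\quad\text{on }K_j^\pm\times\mC(2\tau_j).
\end{equation}

\subsection{Proof of Theorem~\ref{thm_sharp}(i)}
We join the roots of the two trees by a tube. Let
\[
g(x)=-\int_{-\infty}^{x_n}\psi(x_1,\dots,x_{n-1},\tau)\,d\tau .
\]
Then $g\ge0$, $\dv(ge_n)=-\psi_0$, and $g\in C_0^\infty(W)$ with $W=\{x\in D_{7/8}:x_1>\frac58\}$. On $W\times\mC(1)$ we have $v=\beta(x_n)$. Moreover $\int g\beta'(x_n)\,dx=\int\psi\beta(x_n)\,dx=2$.

Let $\La\ge1$. For an integer $J\ge1$ and a number $B\ge1$, to be chosen depending on $\La$, define
\begin{gather*}
a_*=\La b_J'\,g\,\big(\beta'(x_n)+\La^{-1}\big)^{1-q},\qquad a=a_*+B\chi_J\sum_{j<J}\eta_j+\sum_{j\ge J}a_j,\\
w=\sum_{j>J}w_j,\qquad u=v+\La w,\qquad G=V+\La b_J'\Big(ge_n+\sum_{j<J}\Gamma_j\Big)+\La\sum_{j\ge J}b_j'\Gamma_j .
\end{gather*}
All these functions have compact support in $D_1\times I$. The coefficient $a$ is continuous and belongs to $L^r(\RR;W^{s,m})$. The function $u$ is bounded, belongs to $C(\RR;L^2)$, and has integral zero at each time.

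The function $\psi_j$ has $L^1$ norm $2$ and integral zero on each cube of $\mS^j\overline D_1$. Hence $b_j'\psi_{j+1}\to0$ as distributions. Summation by parts with (S1) then gives $u_t=\dv G$.

Define $F$ by $\mA(z,F)=Y$, where $Y=\mA(z,\na u)-G$. Then $u$ satisfies \eqref{eq}. Since $|Y|=|F|^{p-1}+a|F|^{q-1}$, we have
\[
H(z,|F|)=|F||Y|\le\widetilde H(z,Y):=\min\{|Y|^{p'},a^{1-q'}|Y|^{q'}\},
\]
where the second entry is omitted if $a(z)=0$. Note that $\widetilde H(z,Y_1+Y_2)\le c\widetilde H(z,Y_1)+c\widetilde H(z,Y_2)$.

By \eqref{const}, $\na v=0$ a.e.\ where $a>a_*$. Also $\na w=0$ where $a_*>0$. Therefore
\begin{equation}\label{Y}
Y=|\na u|^{p-2}\na u-V+\La^{q-1}a|\na w|^{q-2}\na w-\La\sum_{j\ge J}b_j'\Gamma_j-\La b_J'\sum_{j<J}\Gamma_j+Y_*,
\end{equation}
where $Y_*=a_*|\na v|^{q-2}\na v-\La b_J'ge_n$.

We estimate the integral of $\widetilde H$ for each of the six terms. By (S2) and (S3), we have $a\le cA_j$ on the support of $w_j$ for $j>J$, and $a\ge A_j$ on the support of $b_j'\Gamma_j$ for $j\ge J$. Each of these two families of supports has overlap at most two. By Lemma~\ref{lem_est} we can thus choose $J$ so large that $\iint H(z,\La|\na w|)\,dz\le1$ and the first four terms in \eqref{Y} contribute at most a constant independent of $\La$. The fifth term is bounded, and $a\ge B$ on its support. It contributes at most $1$ if $B$ is large.

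For the last term let $y=\beta'/(\beta'+\La^{-1})\in[0,1)$. Then $|Y_*|=\La b_J'g(1-y^{q-1})$, and
\[
\widetilde H(z,Y_*)\le\La b_J'g\,(\beta'+\La^{-1})(1-y^{q-1})^{q'}\le c\La b_J'g\,(\beta'+\La^{-1})(1-y)=c\,b_J'g .
\]
On the other hand,
\[
\iint a_*|\na v|^q\,dz=\La\int g\beta'y^{q-1}\,dx,
\]
and the last integral tends to $2$ as $\La\to\infty$. We conclude that for large $\La$,
\begin{equation}\label{viol}
\La\le\iint H(z,|\na u|)\,dz<\infty,\qquad\iint H(z,|F|)\,dz\le c_0,
\end{equation}
with $c_0$ independent of $\La$.

It remains to combine these examples into one coefficient. For each large integer $\La$, apply \eqref{scale} with a factor $\la=\la_\La\in(0,1)$. Translate so that the images of $D_1\times I$ are pairwise disjoint subsets of $Q_{R_1,S_1}(z_0)$. The supremum of the coefficient is multiplied by $\la^{q-p}$. Its norm in $L^r(\RR;W^{s,m})$ is multiplied by at most $c\la^{q-p-s+n/m+p/r}$, and this exponent is positive by \eqref{d}. If the $\la_\La$ are small enough, the sum of the rescaled coefficients is bounded and continuous and satisfies \eqref{coef}.

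Each rescaled $u$ is a weak solution for this one coefficient, and $\bar u=0$. By \eqref{viol}, the left-hand side of \eqref{cac} is at least $\La\la^n$. The integral on the right-hand side is at most $c_0\la^n+C_\La\la^{n+p}$, with $C_\La$ independent of $\la$. We also require that $C_\La\la_\La^p\le1$, and let $\La\to\infty$.\qed

\subsection{Proof of Theorem~\ref{thm_sharp}(ii)}
By \eqref{scale} we may assume that $D_1\times I\subset\Om_T$. Let
\[
a=\sum_{j\ge0}a_j,\qquad a^J=\sum_{j\le J}a_j,\qquad w^J=\sum_{j\le J}w_j,\qquad\Gamma^J=\sum_{j\le J}b_j'\Gamma_j .
\]
We write $\mA^J$ and $H^J$ for the model field and the energy with coefficient $a^J$. Since $a^J$ is smooth, Theorem~\ref{thm_unique} and Proposition~\ref{prop_chain} apply to it. The function $b_J'\psi_{J+1}$ is the divergence of a smooth compactly supported field. Hence there is a weak solution $u^J$, with zero initial and lateral values, of
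\begin{equation}\label{uJ}
\pa_tu^J-\dv\mA^J(z,\na u^J)=b_J'\psi_{J+1} .
\end{equation}

\emph{Step 1: Uniform bounds.} By (S1), the function $y^J=u^J-w^J$ satisfies $\pa_ty^J=\dv(\mA^J(z,\na u^J)-\Gamma^J)$, with zero initial and lateral values. By Lemma~\ref{lem_est} and (S3),
\[
f=\sum_{j\ge0}\big(H(z,|\na w_j|)+A_j^{1-q'}|b_j'\Gamma_j|^{q'}\big)\in L^1(\Om_T).
\]
For $j\le J$ we have $a^J\ge A_j$ on the support of $b_j'\Gamma_j$. Young's inequality therefore gives
\[
(\mA^J(z,\na u^J)-\Gamma^J)\cdot\na y^J\ge\tfrac12H^J(z,|\na u^J|)-cf .
\]
If $0\le\Phi''\le1$, Proposition~\ref{prop_chain}(ii) yields
\[
\sup_t\int_\Om\Phi(y^J)\,dx+\iint_{\Om_T}\Phi''(y^J)H^J(z,|\na u^J|)\,dz\le c\iint_{\Om_T}\Phi''(y^J)f\,dz .
\]
With $\Phi''\equiv1$, we see that $y^J$ is bounded in $L^\infty(0,T;L^2)$ and that $H^J(z,|\na u^J|)$ is bounded in $L^1$. With $\Phi''=0$ on $[-M,M]$ and $\Phi''=1$ outside $[-2M,2M]$, we get
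\begin{equation}\label{ui}
\sup_{J,t}\int_\Om(|y^J|-2M)_+^2\,dx\le c\sup_J\iint_{\{|y^J|>M\}}f\,dz\to0\quad\text{as }M\to\infty .
\end{equation}
The sequence $w^J$ converges uniformly. Hence the functions $|u^J(\cdot,t)|^2$ are uniformly integrable, uniformly in $J$ and $t$.

\emph{Step 2: Passage to the limit.} Since $a$ is bounded, $\mA^J(z,\na u^J)$ and $\Gamma^J$ are bounded in $L^{q'}(\Om_T)$. Thus $y^J$ is bounded in $L^p(0,T;W^{1,p}_0)$, and $\pa_ty^J$ is bounded in $L^{q'}(0,T;W^{-1,q'})$. By \cite[Section 8, Corollary 4]{Si}, the sequence $y^J$ is relatively compact in $L^p(\Om_T)$.

Using also the Arzel\`a--Ascoli theorem, we find a subsequence such that $u^J\to u$ in $L^p(\Om_T)$ and weakly in $L^p(0,T;W^{1,p}_0)$, and $u^J(t)\rightharpoonup u(t)$ in $L^2$ for every $t$. The limit is weakly continuous, and $u(0)=0$. By uniform integrability we may assume that $u^J(t)\to u(t)$ strongly in $L^2$ for a.e.\ $t$.

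Let $t_1$ be such a time, and let $[t_1,t_2]\subset(0,T)\setminus\mC$. For large $J$ we have $a^J=a$ and $b_J'=0$ on this interval. There \eqref{contr} applies to $u^J$ and $u^{\tilde J}$ and gives
\[
\int_{t_1}^{t_2}\!\!\int_\Om\big(|\na u^J|^{p-2}\na u^J-|\na u^{\tilde J}|^{p-2}\na u^{\tilde J}\big)\cdot(\na u^J-\na u^{\tilde J})\,dx\,dt\to0\quad\text{as }J,\tilde J\to\infty .
\]
By strict monotonicity, the $L^p$ bound and $|\mC|=0$, it follows that $\na u^J\to\na u$ in measure on $\Om_T$. Fatou's lemma gives $H(z,|\na u|)\in L^1(\Om_T)$. Moreover $\mA^J(z,\na u^J)\rightharpoonup\mA(z,\na u)$ in $L^{q'}$. The right-hand side of \eqref{uJ} tends to zero as a distribution, so $u_t=\dv\mA(z,\na u)$.

\emph{Step 3: Continuity in time.} The set $\Sigma=\bigcap_j\mS^j\overline D_1$ is compact and has measure zero. If $\varphi\in C_0^\infty(\Om\setminus\Sigma)$, then $a$ coincides with some $a^J$ near $\supp\varphi$ at all times. Proposition~\ref{prop_chain}(i), applied in a neighbourhood of $\supp\varphi$, shows that $t\mapsto\int\Phi(u)\varphi\,dx$ is continuous whenever $\Phi'$ is bounded.

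By \eqref{ui} and weak lower semicontinuity, the functions $|u(\cdot,t)|^2$ are uniformly integrable. Hence $\frac12\|u(t)\|_{L^2}^2$ is a uniform limit of the continuous functions just described. Together with weak continuity, this gives $u\in C([0,T];L^2(\Om))$. Thus $u$ is a weak solution with $F=0$.

\emph{Step 4: The solution is not zero.} We test \eqref{uJ} with $v^J=\sum_{j\le J+1}v_j\in C_0^\infty(\Om_T)$. By (S4), $\na v^J=0$ where $a^J>0$. Also $v^J=\pm1$ on the support of $b_J'\mS^{J+1}\psi^\pm$, which lies in $K_J^\pm\times\mC(\tau_J)$. With $V^J=\sum_{j\le J+1}\theta_j'\Theta_j$ we have $\pa_tv^J=\dv V^J$, and so
\[
\iint_{\Om_T}\big(\na u^J\cdot V^J+|\na u^J|^{p-2}\na u^J\cdot\na v^J\big)\,dz=\iint_{\Om_T}b_J'\psi_{J+1}v^J\,dz=2 .
\]
Here $V^J\to V$ in $L^{p'}$ and $\na v^J\to\na v$ in $L^p$. The other two factors converge weakly in the dual spaces. Hence
\[
\iint_{\Om_T}\big(\na u\cdot V+|\na u|^{p-2}\na u\cdot\na v\big)\,dz=2,
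\]
and $u\not\equiv0$.\qed

\end{document}
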